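\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}

\begin{document}
\title[Global existence criterion for periodic non-gauge invariant NLS]
{A short proof of the criterion for global existence of $L^2$ solutions
for 1D periodic NLS with non-gauge invariant quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation with nonlinearity $|u|^2$
on the one-dimensional torus.
Fujiwara and Georgiev showed that its global $L^2$ solutions
are constant in space.
We give a short and self-contained proof of their theorem.
The oscillating part of a global solution is multiplied by an integrating factor
built from the Fourier $0$ mode.
The factor is concave, which forces the product to vanish along a sequence of times tending to infinity.
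One normal form identity and the Gronwall inequality
then show that the product vanishes identically.
No reduction to small data is needed.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of a nonlinear Schr\"odinger equation
depends on whether linear waves decay fast enough to weaken the nonlinearity.
On a torus they do not decay at all,
and a nonlinearity with a fixed sign can destroy even very small solutions.
A basic example is the Cauchy problem
	\begin{align}
	\begin{cases}
	i \partial_t u + \Delta u = |u|^2,
	& t \geq 0,\ x \in \mathbb T = \mathbb R / 2 \pi \mathbb Z,\\
	u(0,x) = \phi(x),
	& x \in \mathbb T.
	\end{cases}
	\label{eq:1.1}
	\end{align}
This note concerns the set of data $\phi$
for which \eqref{eq:1.1} has a global solution.
For the local theory of periodic Schrödinger equations,
see \cite{B93,LO22} and the references there.

The first obstructions to global existence came from the mean of $\phi$.
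For the nonlinearity $|u|^p$ on $\mathbb T^n$,
Oh \cite{O12} used the test function method
to exclude global weak solutions when $\mathrm{Im} \int \phi \, dx < 0$.
Fujiwara and Ozawa then treated a larger set of means by an ODE argument.
In the case of \eqref{eq:1.1}, their result reads as follows.

\begin{Proposition}[{\cite[Proposition 1.3]{FO17}}]
\label{Proposition:1.1}
Suppose that $\phi \in H^2$ and that
\eqref{eq:1.1} has a solution in
$C([0,\infty);H^2) \cap C^1((0,\infty);L^2)$.
Then $\int_{\mathbb T} \phi \, dx \in i [0,\infty)$.
\end{Proposition}

Nothing more can be said about the mean, because
	\begin{align}
	u(t,x) = \frac{i \mu_0}{1 + \mu_0 t}
	\label{eq:1.2}
	\end{align}
is a global solution for every $\mu_0 \geq 0$.
Fujiwara and Georgiev \cite{FG20} proved that there are no others.
As in their work, an \emph{$L^2$ global solution} is a function
$u \in C([0,\infty);L^2) \cap C^1([0,\infty);H^{-2})$
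with $u(0)=\phi$ for which the equation in \eqref{eq:1.1} holds in $H^{-2}$ at every time.
Our purpose is to give a simpler proof of their theorem.

\begin{Proposition}[{\cite[Proposition 1.2]{FG20}}]
\label{Proposition:1.2}
For $\phi \in L^2$, the problem \eqref{eq:1.1} has an $L^2$ global solution
exactly when $\phi$ is a constant $i \mu_0$ with $\mu_0 \geq 0$.
In that case \eqref{eq:1.2} is the only $L^2$ global solution.
In particular, every $L^2$ global solution is independent of $x$
and, unless it is identically zero,
has positive imaginary part at all times.
\end{Proposition}

The proof in \cite{FG20} (we refer to the arXiv version)
starts from an identity for the mass of the oscillating part of $u$.
The cubic terms are integrated by parts in time, in two separate cases,
and bounded by several multilinear estimates.
The argument continues with a reduction to small data, a bootstrap,
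a change of the time variable,
and a comparison with a subsolution built from the Lambert $W$ function.

We argue instead with a single quantity.
Let $\mu$ be the imaginary part of the mean of $u$,
let $v$ be the oscillating part of $u$, and put
	\begin{align}
	h(t) = \exp \bigg( \int_0^t \mu(\tau) \, d\tau \bigg),
	\qquad
	G(t) = h(t) \| v(t) \|,
	\label{eq:1.3}
	\end{align}
where $\| \cdot \|$ is the normalized $L^2$ norm.
We prove that every $L^2$ global solution satisfies
	\[
	\liminf_{T \to \infty} G(T) = 0
	\qquad \text{and} \qquad
	G(t) \leq C \, G(T) \quad (0 \leq t \leq T),
	\]
with $C$ depending only on $\mu(0)$. Together these give $v = 0$.
The first property holds because $h$ is positive and concave.
For the second, multiplication by $h$ removes the resonant part of $|u|^2$,
and one quadratic correction removes the rest.
The remaining error is of relative size $\|u\|^2 = - \dot \mu$,
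which is integrable in time.

The splitting into the $0$ mode and the oscillation,
and the use of the non-resonance of their interaction,
are taken from \cite{FG20}.
The passage from $\mu$ to $h$ is the classical linearization of a Riccati equation.
The quadratic correction is a normal form in the sense of Shatah \cite{S85},
applied to Fourier coefficients as in
Babin, Ilyin and Titi \cite{BIT11} and Guo, Kwon and Oh \cite{GKO13}.
Those two papers handle large data by separating high and low frequencies.
Here we do so by adding an imaginary multiple of $\mu$ to the frequency.
No result from the works cited above is used in the proof.

Section \ref{section:2} contains the a priori estimates,
and Section \ref{section:3} deduces Proposition \ref{Proposition:1.2} from them.

\section{Preparation}
\label{section:2}

Throughout this section $u$ is an $L^2$ global solution.
For a function $\psi$ on $\mathbb T$ we write
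	\[
	\psi_k = \frac{1}{2\pi} \int_{\mathbb T} \psi(x) e^{-ikx} dx,
	\qquad
	\| \psi \|^2 = \frac{1}{2\pi} \int_{\mathbb T} |\psi(x)|^2 dx
	= \sum_{k \in \mathbb Z} |\psi_k|^2.
	\]
We set
	\[
	v = u - u_0, \quad
	\mu = \mathrm{Im} \, u_0, \quad
	\mu_0 = \mu(0), \quad
	f = |u|^2, \quad
	L_k = i \partial_t - k^2,
	\]
and define $h$ and $G$ by \eqref{eq:1.3}.
Each $u_k$ is of class $C^1$, and
	\begin{align}
	L_k u_k = f_k,
	\qquad
	|f_k| \leq f_0 = \| u \|^2.
	\label{eq:2.1}
	\end{align}
For any $C^1$ function $y$ of $t$ we have
$|\partial_t (e^{ik^2t} y)| = |L_k y|$, and hence
	\begin{align}
	|y(t)| \leq |y(T)| + \int_t^T |L_k y(\tau)| \, d\tau
	\qquad (0 \leq t \leq T).
	\label{eq:2.2}
	\end{align}

We begin with the information carried by the $0$ mode.

\begin{Lemma}
\label{Lemma:2.1}
We have $u_0 = i \mu$, $\dot \mu = - \|u\|^2$,
and $|u_k| \leq \mu \leq \mu_0$ for all $k \in \mathbb Z$. Moreover,
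	\[
	\int_0^\infty \| u(t) \|^2 dt \leq \mu_0,
	\qquad
	\liminf_{T \to \infty} G(T) = 0.
	\]
\end{Lemma}

\begin{proof}
By \eqref{eq:2.1} with $k=0$,
the number $a = \mathrm{Re} \, u_0$ is independent of $t$ and
$\dot \mu = - \|u\|^2 = - \mu^2 - a^2 - \|v\|^2$.
Since $\dot h = \mu h$, this gives
	\begin{align}
	\ddot h = - (a^2 + \|v\|^2) h.
	\label{eq:2.3}
	\end{align}
Thus $h$ is positive and concave on $[0,\infty)$, and so it is nondecreasing.
It follows that $\mu \geq 0$ and $1 \leq h(t) \leq 1 + \mu_0 t$.
Integrating \eqref{eq:2.3}, we obtain
	\[
	\int_0^\infty \bigg( a^2 + \frac{G(t)^2}{1 + \mu_0 t} \bigg) dt
	\leq \int_0^\infty (a^2 + \|v\|^2) h \, dt
	\leq \dot h(0) = \mu_0.
	\]
As $(1+\mu_0 t)^{-1}$ is not integrable,
we conclude that $\liminf_{T \to \infty} G(T) = 0$, and also that $a = 0$.

Next, $\mu \geq 0$ and $\dot \mu = - \|u\|^2$ give
$\int_t^\infty \|u\|^2 d\tau \leq \mu(t) \leq \mu_0$.
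In particular, $\liminf_{T \to \infty} \|u(T)\| = 0$.
By \eqref{eq:2.1} and \eqref{eq:2.2},
$|u_k(t)| \leq \|u(T)\| + \mu(t)$ for all $T \geq t$.
Therefore $|u_k(t)| \leq \mu(t)$.
\end{proof}

Now put $w = hu$ and $g = u \overline v$.
Since $u_0 = i \mu$, we have $f = - i \mu u + g$.
The factor $h$ cancels the first of these terms:
	\begin{align}
	L_k w_k = h g_k = \sum_{j \neq 0} w_{k+j} \overline{u_j}
	\qquad (k \in \mathbb Z).
	\label{eq:2.4}
	\end{align}
Note that $G^2 = \sum_{k \neq 0} |w_k|^2$.
The Cauchy--Schwarz inequality and $\mu \leq \|u\|$ yield
	\begin{align}
	h |g_k| \leq \|u\| G \quad (k \in \mathbb Z),
	\qquad
	h |f_j| \leq \mu |w_j| + h |g_j| \leq 2 \|u\| G \quad (j \neq 0).
	\label{eq:2.5}
	\end{align}
Since $\sum_{j \neq 0} (2j)^{-2} = \pi^2/12 < 1$, we also have
	\begin{align}
	\sum_{j \neq 0} \frac{|c_j|}{2|j|}
	\leq \bigg( \sum_{j \neq 0} |c_j|^2 \bigg)^{1/2}
	\label{eq:2.6}
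	\end{align}
for every sequence $(c_j)$.
We fix $K = 4 \pi \mu_0 + 1$ and define, for $k \neq 0$,
	\[
	y_k = \sum_{j \neq 0} \frac{w_{k+j} \overline{u_j}}{2j},
	\qquad
	z_k = (k + i K \mu) w_k - y_k.
	\]
The role of $y_k$ is to cancel the right-hand side of \eqref{eq:2.4}.

\begin{Lemma}
\label{Lemma:2.2}
For $k \neq 0$, the function $z_k$ is of class $C^1$ and
	\[
	|L_k z_k| \leq (2K+3) \|u\|^2 G.
	\]
\end{Lemma}

\begin{proof}
By \eqref{eq:2.1}, \eqref{eq:2.4}, and $(k+j)^2 - j^2 - k^2 = 2kj$,
	\[
	L_k ( w_{k+j} \overline{u_j} )
	= 2kj \, w_{k+j} \overline{u_j}
	+ h g_{k+j} \overline{u_j} - h u_{k+j} \overline{f_j}.
	\]
We divide by $2j$ and sum over $j \neq 0$.
The Cauchy--Schwarz inequality shows that all the resulting series,
and the one defining $y_k$, converge locally uniformly in $t$.
Here we use that $u \in C([0,\infty);L^2)$,
so that $\|u\|$ is locally bounded and
$\sum_{|j|>N} |u_j|^2 \to 0$ locally uniformly as $N \to \infty$.
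Hence $y_k$ is of class $C^1$ and
	\[
	L_k y_k = k h g_k + r_k,
	\qquad
	r_k = \sum_{j \neq 0}
	\frac{h g_{k+j} \overline{u_j} - h u_{k+j} \overline{f_j}}{2j}.
	\]
By \eqref{eq:2.5} and \eqref{eq:2.6}, $|r_k| \leq 3 \|u\|^2 G$.
Using \eqref{eq:2.4} and $\dot \mu = - \|u\|^2$, we find
	\[
	L_k z_k = i K \mu \, h g_k + K \|u\|^2 w_k - r_k.
	\]
Each of the first two terms has modulus at most $K \|u\|^2 G$.
\end{proof}

The shift $iK\mu$ allows us to recover $G$ from the $z_k$,
however large the solution is.

\begin{Lemma}
\label{Lemma:2.3}
The quantity $E = \big( \sum_{k \neq 0} |z_k|^2 / k^2 \big)^{1/2}$ satisfies
	\[
	\tfrac 1 2 G \leq E \leq A G,
	\qquad
	A = 1 + (K+2) \mu_0.
	\]
\end{Lemma}

\begin{proof}
Lemma \ref{Lemma:2.1} gives $|w_{k+j}| \leq h \mu$,
so $|y_k| \leq \mu G$ by \eqref{eq:2.6}. Therefore
	\[
	\frac{|z_k|}{|k|} \leq (1 + K \mu_0) |w_k| + \frac{\mu_0 G}{|k|},
	\qquad
	|w_k| \leq \frac{|z_k|}{|k|} + \frac{\mu G}{|k + i K \mu|}.
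	\]
We take $\ell^2$ norms over $k \neq 0$.
The first inequality gives $E \leq AG$, because $\sum_{k \neq 0} k^{-2} < 4$.
The second gives $G \leq E + G/2$.
This is clear if $\mu = 0$, and otherwise it follows from
	\[
	\sum_{k \neq 0} \frac{\mu^2}{k^2 + K^2 \mu^2}
	\leq \int_{\mathbb R} \frac{\mu^2 \, d\xi}{\xi^2 + K^2 \mu^2}
	= \frac{\pi \mu}{K}
	\leq \frac 1 4.
	\qedhere
	\]
\end{proof}

\section{Proof of Proposition \ref{Proposition:1.2}}
\label{section:3}

If $\phi = i \mu_0$ with $\mu_0 \geq 0$,
then \eqref{eq:1.2} is an $L^2$ global solution.

Conversely, let $u$ be any $L^2$ global solution, and let $0 \leq t \leq T$.
We apply \eqref{eq:2.2} to $z_k / k$, use Lemma \ref{Lemma:2.2},
and take the $\ell^2$ norm over $k \neq 0$. With $B = 2(2K+3)$, this gives
	\[
	E(t) \leq E(T) + B \int_t^T \|u(\tau)\|^2 G(\tau) \, d\tau.
	\]
By Lemma \ref{Lemma:2.3},
	\[
	G(t) \leq 2 A \, G(T) + 2 B \int_t^T \|u(\tau)\|^2 G(\tau) \, d\tau.
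	\]
The function $G$ is continuous, and $\int_0^\infty \|u\|^2 d\tau \leq \mu_0$
by Lemma \ref{Lemma:2.1}.
The Gronwall inequality, applied backward from $T$, therefore yields
	\[
	G(t) \leq 2 A e^{2 B \mu_0} G(T).
	\]
The constant does not depend on $T$,
and $\liminf_{T \to \infty} G(T) = 0$ by Lemma \ref{Lemma:2.1}.
Hence $G(t) = 0$ for every $t \geq 0$.
Thus $v = 0$, so that $u = i \mu$ with $\dot \mu = - \mu^2$ and $\mu_0 \geq 0$.
This means that $\phi = i \mu_0$ and that $u$ is given by \eqref{eq:1.2}.
\qed

\end{document}
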